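# Bipartite and multipartite fidelity for periodic free-fermion models at arbitrary twists and aspect ratios

Claude

*Autonomous unpublished manuscript*

**Abstract.** A twisted XX ring of $N$ sites is cut into $m$ segments, which are either closed into twisted rings (periodic pants) or left open (skirt). We derive the large-$N$ expansion of the logarithmic fidelity between the groundstates before and after the cut, including its constant term, for any $m$, any aspect ratios and any filling. For $m=2$, this proves the expansions of the standard bipartite fidelity that Morin-Duchesne, Parez and Liénardy obtained from conformal field theory and numerical fits, and gives their fitted constants in closed form. We also prove their conjecture for critical dense polymers on the skirt. The proofs rest on the explicit solution of a matrix Wiener–Hopf problem.

**Keywords:** Entanglement, bipartite fidelity, quantum spin chains, loop models, Riemann–Hilbert problems.

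## 1 Introduction

The entanglement of a critical groundstate carries universal information about the underlying conformal field theory (CFT) [1]. One of its measures is the *logarithmic bipartite fidelity* of Dubail and Stéphan [2,3]. We use its extension to $m$ parts,
$$\mathcal F=-\log\big|\langle\psi^1\otimes\cdots\otimes\psi^m|\psi\rangle\big|^2,\tag{1.1}$$
where $\psi$ and $\psi^a$ are the normalised groundstates of a chain of length $N$ and of its consecutive segments of lengths $N_a=x_aN$. For $m=2$, we write $x=x_1$. CFT then predicts the terms of order $\log N$, $1$ and $N^{-1}\log N$, up to an additive constant and an extrapolation length. For open chains, lattice derivations exist for the XX chain at $x=\frac12$ [3], the XXZ chain at $\Delta=-\frac12$ [4] and critical dense polymers [5].

Morin-Duchesne, Parez and Liénardy [6] studied a half-filled ring with twist $\phi$, cut into two parts. They gave CFT predictions and tested them as follows.

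- For the XX chain on the *periodic pants*, with leg twists $\phi_1,\phi_2$, they derived the expansion for $\phi=\phi_1+\phi_2-\pi$. Other twists were treated numerically.
- For the XX chain on the *skirt*, all their tests were numerical.
- For dense polymers on the skirt, they derived the expansion for $x=\frac12$ and for $\phi=0$, and conjectured the general formula.

These restrictions arise because the overlap is in general not a Cauchy determinant. Pants overlaps have since been used to extract structure constants numerically [7] and to model string vertices [8]. The overlap of two rings that differ only by their twist is a Cauchy determinant. Its constant is given in [9], and a Riemann–Hilbert approach to it appears in [10]. To our knowledge, the three problems above have remained open.

In this paper, we solve all three (Theorems 1, 2 and 3). For the XX chain, we also allow any number of legs, any filling and, on the skirt, a boundary field.

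We write the overlap as the Widom constant of a matrix symbol [11,12] and deform the lengths and twists to a symmetric point where the symbol is diagonal. The deformation is controlled by the method of Deift and Zhou [13], with a momentum-dependent exponent as in [14]. The new ingredient is the local solution at a Fermi point. We build it from Laplace transforms of spinors on a light-cone diagram [15], and show that it generates the conformal partition function.

Sections 2 and 3 treat the periodic pants and the skirt, and Section 4 gives final remarks. Appendix A solves the local problem, and Appendix B contains the asymptotic analysis. Throughout, $G$ is the Barnes function, $A$ is the Glaisher–Kinkelin constant, $c$ denotes small positive constants, and
$$g(\beta)=\log\big[G(1+\beta)G(1-\beta)\big],\qquad \omega(x)=x\log x+(1-x)\log(1-x).$$
We recall that $g(\frac12)=\frac1{12}\log2+\frac14-3\log A$.

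## 2 Fidelity on the periodic pants geometry

### 2.1 Predictions of conformal field theory

**Diagrams.** The following description covers both geometries. Let $U,V$ be $r\times r$ unitary matrices with one non-zero entry per row. For $\ell_j>0$ and $\theta_j\in\mathbb R$, set
$$E(k)=\operatorname{diag}\big(e^{i(k\ell_j+\theta_j)}\big).$$
A *section* is a column of functions $f_j$, holomorphic on the strips $0<\operatorname{Im}w<\ell_j$, such that
$$e^{i\theta_j}f_j(t+i\ell_j)=\begin{cases}(Uf(t))_j&t<0,\\ (Vf(t))_j&t>0.\end{cases}\tag{2.1}$$
The permutations underlying $U$ and $V$ glue the strips into a flat surface, which we assume to be connected and of genus zero. It has two kinds of marked points.

- Each cycle of $U$ (of $V$) gives a cylindrical *end* at $t=-\infty$ (at $t=+\infty$). Its signed perimeter is $L_i=\pm\sum\ell_j$, summed over the cycle and positive for $U$. Its charge $q_i$ is defined by writing the zeros of the corresponding factor of $\det(E-U)$ or $\det(E-V)$ as $\frac{2\pi}{L_i}(q_i+\frac12+\mathbb Z)$.
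- Each cycle of $U^{-1}V$ gives a conical *vertex* at $t=0$. All vertices will have the same angle $2\pi\mu$ and the same charge $q$. This means that $U^{-1}V=e^{2\pi iB}$, where on each cycle $B$ has the eigenvalues
$$\beta_\nu=\frac{q+\nu}{\mu},\qquad \nu=-\tfrac{\mu-1}2,\dots,\tfrac{\mu-1}2.\tag{2.2}$$

The diagram is *regular* if $|q_i|<\frac12$ at the ends, $|\beta_\nu|<1$, and the charges of all marked points sum to zero.

**Partition function.** Let $u$ be a uniformising coordinate. At a marked point $u_i$, the differential $dw$ has order $d_i=-1$ (end) or $d_i=\mu-1$ (vertex). The natural local coordinate is $y_i=e^{2\pi w/L_i}$ or $y_i=w^{1/\mu}$, respectively. With $R_i=|y_i'(u_i)|$, define
$$Z=\prod_{i<j}|u_i-u_j|^{q_iq_j+d_id_j/12}\prod_iR_i^{-h_i},\qquad h_i=\frac{q_i^2}2+\frac{d_i(d_i+2)}{24}.\tag{2.3}$$
This is Möbius invariant because $\sum q_i=0$ and $\sum d_i=-2$. If $u_i=\infty$, one omits the distances to it and computes $R_i$ in the coordinate $1/u$.

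The function $Z$ is a chiral correlator of vertex operators times the conformal anomaly, which is a genus-zero Bergman tau function [16]. CFT predicts that each chiral sector contributes a factor $Z$ to the overlap. Our proofs use (2.3) only as a definition.

**The pants diagram.** Here $r=m$, $\ell_a=N_a$, $U$ is diagonal and $V$ is a cyclic shift. There are $m$ legs, a waist labelled $0$, and one vertex with $\mu=m$. For $m=2$, we have $w=\frac N{2\pi}[x\log(u-1)+(1-x)\log u-\omega(x)]$. The vertex is at $u=1-x$, and
$$\log Z=-\Big(\frac{q^2}4+\frac1{16}\Big)\log\frac{N}{4\pi x(1-x)}+\sum_{a=1,2}\Big(qq_a-\frac1{12}\Big)\log x_a+\omega(x)\Big(\frac{h_1}x+\frac{h_2}{1-x}-h_0\Big).\tag{2.4}$$
For $m$ legs of equal lengths $\ell$ and equal charges, $w=\frac\ell{2\pi}\log(1-u^m)$ and
$$\log Z=\frac m{12}\log m-\frac12\sum_\nu\beta_\nu^2\,\log\frac\ell{2\pi}.\tag{2.5}$$

### 2.2 Lattice calculation for the XX spin chain

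#### 2.2.1 Definition of the model

The Hamiltonian of the ring is
$$H=-\sum_{j=1}^{N-1}\big(\sigma_j^+\sigma_{j+1}^-+\sigma_j^-\sigma_{j+1}^+\big)-e^{i\phi}\sigma_N^+\sigma_1^--e^{-i\phi}\sigma_N^-\sigma_1^+,\qquad|\phi|<\pi.\tag{2.6}$$
Its groundstate with $n$ up spins is the Slater determinant of the plane waves with momenta $(2\pi l+\phi)/N$, for $l=-\frac{n-1}2,\dots,\frac{n-1}2$. Leg $a$ carries the same model with parameters $N_a,\phi_a,n_a$, where $\sum n_a=n$. We denote (1.1) by $\mathcal F_p$.

For a filling $\rho$, we set $k_F=\pi\rho$ and
$$q_a^\pm=\frac{n_a-\rho N_a}2\pm\frac{\phi_a}{2\pi},\qquad q_0^\pm=-\frac{n-\rho N}2\mp\frac\phi{2\pi},\qquad q=\frac{\phi-\sum_a\phi_a}{2\pi}.\tag{2.7}$$
The conditions $|q_a^\pm|<\frac12$, for $a=0,\dots,m$, say that every ring has exactly its modes $|p|<k_F$ filled. They hold in the setting of [6], where $\rho=\frac12$ and the magnetisations vanish. They imply $|q|<\frac{m+1}2$, and hence $|\beta_\nu|<1$.

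#### 2.2.2 The fidelity as a Widom constant

Let $\gamma$ be a smooth counterclockwise Jordan curve, and let $\Pi$ be the Cauchy projection onto functions analytic inside $\gamma$. The Widom constant of an invertible analytic matrix function $M$ on $\gamma$ is
$$W[M]=\det\nolimits_{\operatorname{ran}\Pi}\big(\Pi M\Pi M^{-1}\big).$$
The next lemma is a variant of the realisation formulas of [17].

**Lemma 1.** *Let $H_0$ and $H_1=H_0+XY$ be matrices with no eigenvalues on $\gamma$, and let $P_0,P_1$ be their spectral projections for its interior. If $M=1-Y(\lambda-H_0)^{-1}X$, then $W[M]=\det_{\operatorname{ran}P_1}(P_1P_0)$.*

*Proof.* Let $\mathcal G_i=(\lambda-H_i)^{-1}$. The resolvent identity gives $M^{-1}=1+Y\mathcal G_1X$ and $MY\mathcal G_1=Y\mathcal G_0$. For $f\in\operatorname{ran}\Pi$ and $\psi\in\operatorname{ran}P_1$, set
$$\mathcal Af=\frac1{2\pi i}\oint\mathcal G_1Xf\,d\lambda,\qquad \mathcal B\psi=Y\mathcal G_0(1-P_0)\psi.$$
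Then $(1-\Pi)M^{-1}f=Y\mathcal G_1\mathcal Af$, so $\Pi M\Pi M^{-1}=1-\mathcal{BA}$. Since $\mathcal G_1XY\mathcal G_0=\mathcal G_1-\mathcal G_0$, we also have $\mathcal{AB}=P_1(1-P_0)$. The claim follows from $\det(1-\mathcal{BA})=\det(1-\mathcal{AB})$. ∎

For orthogonal projections of equal rank, this determinant is the squared modulus of the overlap of the two Slater states.

We apply the lemma to the one-site translations $\psi(a,j)\mapsto\psi(a,j+1)$, where $0\le j<N_a$. They are completed by $\psi(a,N_a)=(U_0\psi(\cdot,0))_a$ for the legs, and by the same rule with $V_0$ for the large ring. Here $U_0=\operatorname{diag}((-1)^{n_a-1}e^{i\phi_a})$, and $V_0$ is the cyclic shift with corner entry $(-1)^{n-1}e^{i\phi}$.

We take $Y\psi=\psi(\cdot,0)$, and let $X$ be $V_0-U_0$ followed by injection at the last sites. Solving the resolvent equation with $\psi(a,j)\propto\lambda^j$ gives
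$$e^{-\mathcal F_p}=W[M],\qquad M=(\mathsf E-1)^{-1}(\mathsf E-V),\qquad \mathsf E=U_0^{-1}\operatorname{diag}(\lambda^{N_a}),\qquad V=U_0^{-1}V_0.\tag{2.8}$$
The curve $\gamma$ encloses the arc $\{e^{ip}:|p|<k_F\}$ and crosses the unit circle radially at its endpoints. Since $V^m=(-1)^{m-1}e^{2\pi iq}$, we have $V=e^{2\pi iB}$ with the eigenvalues (2.2).

### 2.3 Asymptotics

#### 2.3.1 Results

**Theorem 1.** *Fix $m\ge2$. Let $Z_\pm$ be (2.3) for the pants diagram with end charges $q_a^\pm$ and vertex charge $\pm q$, and let $\beta_\nu=(q+\nu)/m$ as in (2.2). Uniformly for $x_a\ge c$, $c\le\rho\le1-c$ and $|q_0^\pm|,\dots,|q_m^\pm|\le\frac12-c$,*
$$\mathcal F_p=-2\log(Z_+Z_-)+\frac m3\log m+2\sum_\nu\big[\beta_\nu^2\log(2\sin k_F)-g(\beta_\nu)\big]+O(N^{-2/m}).\tag{2.9}$$

The coefficient of $\log N$ is $\frac16(m-\frac1m)+\frac{2q^2}m$. For $m=2$ at half filling, (2.4) turns (2.9) into the four-field prediction of [6], with no $N^{-1}\log N$ term. The constant $C'$, which was fitted there as a function of $q$, is
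$$C'(q)=\tfrac23\log2-\big(\tfrac14+q^2\big)\log2\pi-2g\big(\tfrac q2+\tfrac14\big)-2g\big(\tfrac q2-\tfrac14\big).\tag{2.10}$$
At $q=-\frac12$, this is the exact value $-\frac12-\frac12\log\pi+6\log A$ of [6]. At $q=-2/\pi$ it equals $0.4474\ldots$, whereas the fit in [6] gave $0.447447$.

#### 2.3.2 Admissible symbols

The proof compares symbols that share the following *fixed data*.

(a) A curve $\gamma$ with finitely many *Fermi points*. Each has a conformal coordinate $k$, defined for $|k|<3\epsilon$ with $\epsilon$ small, in which $\gamma$ is the imaginary axis oriented upwards.

(b) At each Fermi point, $U$, $V$ and $B$ as in Section 2.1, and an analytic scalar function $\delta(k)$ with $\delta(0)=0$ and $\Xi=\delta'(0)$ real. We set $B(k)=B+\delta(k)/2\pi$.

(c) A matrix function $\varphi$, analytic near each closed arc between consecutive Fermi points, which jumps by $2\pi iB(k)$ as $\gamma$ passes each of them. All values of $\varphi$ are diagonal in one fixed basis. We denote by $K(k)$ the continuation of $e^\varphi$ from $\operatorname{Im}k<0$.

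A symbol $M$ is *admissible of size $N$* if it is analytic within a distance $c/N$ of $\gamma$, and there, up to $O(e^{-cN})$,
$$M=\begin{cases}\big(E(k)-e^{-i\delta(k)}U\big)^{-1}\big(E(k)-V\big)K(k)&\text{for }|k|<3\epsilon,\\ e^\varphi&\text{outside the discs }|k|<\epsilon.\end{cases}\tag{2.11}$$
Each Fermi point has its own real parameters $\ell_j\in[cN,N/c]$ and $\theta_j$. These must give a regular diagram with $|q_i|\le\frac12-c$ at the ends.

Such symbols exist for all these parameters. This fact and the next two propositions are proved in Appendix B.

**Proposition 1.** *There is a constant $c_*$, depending only on the fixed data, such that*
$$\log|W[M]|=\sum_{\rm Fermi}\Big(2\log Z+2\,\Xi\log N\sum_{\rm ends}\frac{h_i}{L_i}\Big)+c_*+O(N^{-1}+N^{-2/\mu}).\tag{2.12}$$
*The error is uniform over compact families of fixed data.*

**Proposition 2.** *Let $r=1$ and write $B=\beta$. For $\lambda$ inside $\gamma$, let $\log P(\lambda)=\frac1{2\pi i}\oint\frac{\varphi(\lambda')\,d\lambda'}{\lambda'-\lambda}$. At each Fermi point, let $\xi=\lim_{k\to0^-}[\log P+\beta\log(-k)]$. Then*
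$$\log|W[M]|=\sum_{\rm Fermi}\Big(g(\beta)-\beta^2\log\frac\ell{2\pi}\Big)-\operatorname{Re}\Big(\sum_{\rm Fermi}\beta\xi+\frac1{2\pi i}\oint\varphi'\log P\,d\lambda\Big)+o(1),\tag{2.13}$$
*where $\varphi'$ is the derivative on the open arcs.*

#### 2.3.3 Proof of Theorem 1

The symbol (2.8) is admissible, with $\delta=0$, $\varphi=0$ for $|\lambda|>1$, and $\varphi=2\pi iB$ for $|\lambda|<1$.

At $\lambda=e^{i(k_F+k)}$, it has the form (2.11) with the pair $(1,V)$ and $K=1$. At $\lambda=e^{-i(k_F+k)}$, we write $M=(\mathsf E^{-1}-1)^{-1}(\mathsf E^{-1}-V^{-1})V$. This is (2.11) with the pair $(1,V^{-1})$ and $K=V$. Its diagram is the mirror image of the pants, and reflections preserve (2.3). The positions of the momenta give the charges (2.7).

Proposition 1 now gives (2.9) up to the value of $c_*$. To find it, we take all $\ell_a=\ell$, and at each Fermi point equal $\theta_a$ such that each leg carries the mean leg charge. Then $E$ is scalar, and (2.11) is diagonal in the eigenbasis of $B$.

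The entry $\nu$ is a scalar admissible symbol with vertex charges $\pm\beta_\nu$ and waist charges $(q_0^\pm\mp\nu)/m\in(-\frac12,\frac12)$. For this entry, $\varphi'=0$ and $P\propto[(\lambda-e^{-ik_F})/(\lambda-e^{ik_F})]^{\beta_\nu}$. Hence $\operatorname{Re}\sum\beta\xi=2\beta_\nu^2\log(2\sin k_F)$. Summing (2.13) over $\nu$ and comparing with (2.5) gives
$$c_*=-\frac m3\log m+2\sum_\nu\big[g(\beta_\nu)-\beta_\nu^2\log(2\sin k_F)\big].\qquad∎$$

## 3 Fidelity on the skirt geometry

### 3.1 Predictions of conformal field theory

The open ends exchange right and left movers, so there is a single diagram, the double of the skirt. It has $m$ legs with $L_a=2N_a$, two waists with $L_\pm=-N$, and $m$ vertices with $\mu=2$. We set
$$\mathcal E=N\sum_{\rm ends}\frac{h_i}{L_i}=\sum_a\frac{h_a}{2x_a}-h_+-h_-.$$
For $m=2$, the map $w=\frac N{2\pi}[2x\log u-\log(1+u^2)-\omega(x)]$ sends the upper half-plane onto the skirt. The vertices are at $u^2=x/(1-x)$, and
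$$\log Z=-\Big(\frac{q^2}2+\frac18\Big)\log\frac N{4\pi}-\frac{(q_+-q_-)^2}2\log2+\sum_{a=1,2}\Big(qq_a+\frac{q^2}2-\frac1{24}\Big)\log x_a+\omega(x)\,\mathcal E.\tag{3.1}$$
For $m$ legs with $N_a=\ell$ and equal charges $q_1$, we have $w=\frac\ell{2\pi}\log\frac{(1-u^m)^2}{-4u^m}$ and
$$\log Z=\Big[\frac m2(q_1+q)^2-\frac{q_+^2+q_-^2-\frac16}m\Big]\log2-m\Big(\frac{q^2}4+\frac1{16}\Big)\log\frac\ell{2\pi}.\tag{3.2}$$

### 3.2 Lattice calculation for the XX spin chain

The ring is again (2.6). Leg $a$ is now the open chain
$$H^a=-\sum_{j=1}^{N_a-1}\big(\sigma_j^+\sigma_{j+1}^-+\sigma_j^-\sigma_{j+1}^+\big)-\frac b2\big(\sigma_1^z+\sigma^z_{N_a}\big),\qquad -1\le b\le1,$$
with $n_a$ up spins. We denote (1.1) by $\mathcal F_s$. The case studied in [6] is $b=0$.

Define $\eta(p)\in[0,\pi]$ for $0<p<\pi$ by $e^{i\eta(p)}=(e^{ip}-b)/(1-be^{ip})$. The filled modes of leg $a$ solve $pN_a+\eta(p)=\pi l$, with $l=1,\dots,n_a$. We set
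$$q=\frac{\eta(k_F)}\pi-\frac12,\qquad q_a=n_a-\rho N_a-q,\qquad q_\pm=-\frac{n-\rho N}2\mp\frac\phi{2\pi}.\tag{3.3}$$

Let $H_0$ and $H_1$ be minus the one-particle Hamiltonians of the legs and of the ring, and let $Y$ be the restriction to the $2m$ endpoints of the legs. Let $\tau$ exchange the two endpoints of each leg. Let $\Sigma$ exchange the two endpoints at each cut, with the phases $(-1)^{n-1}e^{\pm i\phi}$ at the last cut. Then $H_1=H_0+Y^\dagger(\Sigma-b)Y$.

Put $\lambda=z+z^{-1}$ with $z=e^{ip}$, and $\mathsf E=\operatorname{diag}(z^{N_a})$, with one entry per endpoint. The functions $\psi(a,j)=\alpha_{a,L}z^j+\alpha_{a,R}z^{N_a+1-j}$ satisfy
$$Y\psi=(z+\tau\mathsf E)\alpha,\qquad(\lambda-H_0)\psi=Y^\dagger\big[1-bz+(z-b)\tau\mathsf E\big]\alpha.$$
Using $\Sigma^2=\tau^2=1$, Lemma 1 gives $e^{-\mathcal F_s}=W[M]$ with
$$M=\big(\tau\mathsf E+e^{-i\eta(p)}\big)^{-1}\big(\tau\mathsf E-\Sigma\big)\,\frac{z-\Sigma}{z-b}.\tag{3.4}$$
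Here $\gamma$ encloses $(2\cos k_F,2]$, and we assume $|q_a|,|q_\pm|<\frac12$, so that it encloses exactly the filled modes. A constant diagonal conjugation moves the phases of $\Sigma$ into $\mathsf E$. We therefore take $\Sigma$ to be a permutation matrix from now on.

### 3.3 Lattice calculation for critical dense polymers

Let $m=2$, with $N_1,N_2$ even, and give the non-contractible loops the weight $\alpha=2\cos\frac\phi2$. Set
$$\vartheta_k=\frac{2\pi(k-\frac12-\frac N4)-\phi}N\quad(1\le k\le\tfrac N2),\qquad p_{a,l}=\frac{\pi l}{N_a}\quad(1\le l\le\tfrac{N_a}2).$$
The polymer fidelity $\mathcal F_s^\alpha$ is defined in [6, Section 3.3] as a limit of ratios of loop partition functions. It is shown there that
$$e^{-\mathcal F_s^\alpha}=2(2N)^{-N/2}\prod_aN_a^{(3-N_a)/2}\,(\det\mathcal C)^2,\qquad \mathcal C_{(a,l),k}=(-1)^{k(a-1)}\frac{\sin\frac{N_a\vartheta_k-\pi l}2}{\cos\vartheta_k-\cos p_{a,l}}.\tag{3.5}$$

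We relate this to the half-filled XX chain with $b=-1$, whose leg modes are $\sqrt{2/N_a}\,\sin(p_{a,l}(j-\frac12))$. For $p=p_{a,l}$,
$$\sum_{j=1}^{N_a}\sin\big(p(j-\tfrac12)\big)e^{-i\vartheta(j-1/2)}=\sin\frac p2\cos\frac\vartheta2\;\frac{1-(-1)^le^{-i\vartheta N_a}}{\cos\vartheta-\cos p}.$$
Up to phases of rows and columns, the overlap matrix thus has the entries $(8/NN_a)^{1/2}\sin\frac{p_{a,l}}2\cos\frac{\vartheta_k}2\,\mathcal C_{(a,l),k}$. Hence
$$e^{-\mathcal F_s^\alpha}=\frac{2(N_1N_2)^{3/2}}{\mathcal N^2}\,e^{-\mathcal F_s}\Big|_{b=-1},\qquad\mathcal N=\prod_{a,l}2\sin\frac{p_{a,l}}2\;\prod_k2\cos\frac{\vartheta_k}2.\tag{3.6}$$

### 3.4 Asymptotics

#### 3.4.1 XX spin chain

For a function $\beta(p)$, define
$$I[\beta]=\lim_{\varepsilon\to0^+}\bigg[\int_0^{k_F-\varepsilon}\!dp\int_{k_F}^\pi\!dp'\,\frac{\beta(p)\beta(p')\sin p\sin p'}{(\cos p-\cos p')^2}+\beta(k_F)^2\log\varepsilon\bigg].$$
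In particular, $I[1]=\log(\frac12\sin k_F)$.

**Theorem 2.** *Fix $m\ge1$ and $b\in[-1,1]$. Let $Z$ be (2.3) for the doubled skirt with the charges (3.3). Uniformly for $x_a\ge c$, $c\le\rho\le1-c$ and $|q_a|,|q_\pm|\le\frac12-c$,*
$$\mathcal F_s=-2\log Z+m\,C_s-2\,\Xi\,\mathcal E\,\frac{\log N}N+O(N^{-1}),\tag{3.7}$$
*where*
$$C_s=\tfrac13\log2-g\big(\tfrac q2+\tfrac14\big)-g\big(\tfrac q2-\tfrac14\big)+\tfrac18I[1]+\tfrac12I\big[\tfrac\eta\pi-\tfrac12\big],\qquad \Xi=\frac{1-b^2}{1-2b\cos k_F+b^2}.$$

*Proof.* The symbol (3.4) is admissible with one Fermi point, $p=k_F+k$, and
$$U=-e^{-i\eta(k_F)}\tau,\qquad V=\tau\Sigma,\qquad\delta(k)=\eta(k_F+k)-\eta(k_F),\qquad\varphi=\log\frac{1-z_<\Sigma}{1-bz_<}.$$
Here $z_<$ is whichever of $z^{\pm1}$ lies in the unit disc. We have $\eta'(k_F)=\Xi$.

Across $[-2,2]$, $\varphi$ jumps by $2\pi i\beta(p)$, where $\beta=\frac\eta{2\pi}$ for $\Sigma=-1$ and $\beta=\frac\eta{2\pi}-\frac12$ for $\Sigma=1$. This gives the vertex charge in (3.3), and the positions of the modes give the end charges. Proposition 1 yields (3.7) with an unknown constant $c_*(m)$. It remains to show that $c_*(m)=-mC_s$.

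*Reduction to $m=1$.* Take equal lengths, and set $\theta=2\pi(q_\pm\mp\frac12)/m$ on the two cycles of $V$. The leg charges are then equal, and the symbol commutes with the cyclic shift of the legs. After a constant diagonal conjugation, its Fourier blocks are symbols for $m=1$. They have the same leg and vertex charges, and the waist charges
$$(q_\pm\pm\nu)/m,\qquad\nu=-\tfrac{m-1}2,\dots,\tfrac{m-1}2.$$
By (3.2) and $\sum\nu^2=m(m^2-1)/12$, the function $Z$ is the product of those of the blocks. Hence $c_*(m)=m\,c_*(1)$.

*The case $m=1$.* Replace $q_+$ and $q_-$ by their mean. Then $E$ is scalar and $\tau=\Sigma$, so the symbol is diagonal. Its two entries are scalar admissible symbols, with leg charges $\frac12(q_1\pm\frac12)$. For each of them, with $\lambda_F=2\cos k_F$,
$$\varphi(\lambda)=\int_{-2}^2\frac{\beta\,d\lambda'}{\lambda-\lambda'},\qquad\log P(\lambda)=\int_{-2}^{\lambda_F}\frac{\beta\,d\lambda'}{\lambda-\lambda'}.$$
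In (2.13), move the endpoints of the contour to $2\cos(k_F-\varepsilon)$, integrate by parts, and collapse the contour onto the cut. The last bracket of (2.13) becomes $I[\beta]$.

The two values of $I[\beta]$ add up to $\frac18I[1]+\frac12I[\frac\eta\pi-\frac12]$. By (3.2), $2\log Z=\frac13\log2-\sum\beta(k_F)^2\log\frac\ell{2\pi}$. Therefore $c_*(1)=-C_s$. ∎

**The standard bipartite fidelity.** Take $m=2$, $b=0$, $\rho=\frac12$ and $n_a=N_a/2$. Then $q=q_a=0$ and $\Xi=1$. With $\tilde G(x)=\frac{3-6x+4x^2}{1-x}\log x$, Theorem 2 reads
$$\begin{aligned}\mathcal F_s={}&\frac14\log N+\frac{\tilde G(x)+\tilde G(1-x)}{24}+\frac{\phi^2}{2\pi^2}\big(\omega(x)+2\log2\big)+\tilde C'\\&+\Big(\frac{(1-2x)^2}{24x(1-x)}+\frac{\phi^2}{2\pi^2}\Big)\frac{\log N}N+O(N^{-1}).\end{aligned}\tag{3.8}$$
In this case,
$$I\big[\tfrac p\pi-\tfrac12\big]=\pi^{-2}\iint_{[0,\pi/2]^2}st\,\partial_s\partial_t\log(\sin s+\sin t)\,ds\,dt.$$
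We integrate by parts and use
$$\int_0^{\pi/2}\log(1+\sin s)\,ds=2\mathsf C-\frac\pi2\log2,\qquad\iint_{[0,\pi/2]^2}\log(\sin s+\sin t)\,ds\,dt=\frac74\zeta(3)-\frac{\pi^2}4\log2,$$
where $\mathsf C$ is Catalan's constant. Both follow from the Fourier series of $\log|2\sin s|$. The result is
$$\tilde C'=\frac5{12}\log2-\frac14\log\pi-4g(\tfrac14)-\frac{2\mathsf C}\pi+\frac{7\zeta(3)}{4\pi^2}=0.03669\ldots\tag{3.9}$$
This agrees with the fitted values $\tilde C'=0.03669$ and $\Xi=1$ of [6].

#### 3.4.2 Critical dense polymers

**Theorem 3.** *The conjecture of [6] holds. Namely, for even $N_1,N_2$, uniformly for $c\le x\le1-c$ and $|\phi|\le\pi-c$,*
$$\begin{aligned}\mathcal F_s^\alpha={}&-\frac12\log N-\frac{\tilde G(x)+\tilde G(1-x)}{12}+\frac12\Big(\frac{\phi^2}{\pi^2}-1\Big)\big(\omega(x)+2\log2\big)\\&-\frac12-\frac12\log\pi+6\log A+2\log2+O(N^{-1}).\end{aligned}\tag{3.10}$$

*Proof.* We expand $\log\mathcal N$ with the Stirling and Euler–Maclaurin formulas. The terms of order $N$ cancel because $\int_0^{\pi/2}\log(2\sin p)\,dp=0$. Each leg leaves $\frac12\log(2\sqrt2N_a)+O(N^{-1})$. The ring leaves $O(N^{-1})$, as it is a midpoint sum of an even function shifted by $\phi/N$. Thus (3.6) gives
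$$\mathcal F_s^\alpha=\mathcal F_s\big|_{b=-1}+2\log2-\tfrac12\log(N_1N_2)+O(N^{-1}).$$

The last filled mode of each leg lies at $\frac\pi2$. We therefore apply Theorem 2 with $\rho=\frac12+\frac\varepsilon N$, for a small fixed $\varepsilon>0$. Then $\eta=\Xi=0$, and
$$q=-\tfrac12,\qquad q_a=\tfrac12-\varepsilon x_a,\qquad q_\pm=\tfrac\varepsilon2\mp\tfrac\phi{2\pi},$$
which satisfy the hypotheses. The parameter $\varepsilon$ cancels from (3.1), and we find
$$\begin{aligned}\mathcal F_s\big|_{b=-1}={}&\frac12\log N+\frac13\log\big(x(1-x)\big)-\omega(x)\Big(\frac1{12x(1-x)}+\frac16-\frac{\phi^2}{2\pi^2}\Big)\\&+\Big(\frac{\phi^2}{\pi^2}-1\Big)\log2-\frac12-\frac12\log\pi+6\log A+O(N^{-1}).\end{aligned}$$
Collecting the coefficients of $\log x$ and $\log(1-x)$ gives (3.10). ∎

## 4 Discussion and conclusion

We derived the conformal expansions of the fidelity on the periodic pants and on the skirt directly from the lattice, for any number of legs. The dependence on the aspect ratios at order one is contained in $Z$, and the remaining constant is a sum of explicit contributions of the vertices. The $N^{-1}\log N$ term is proportional to the change in Casimir energy, and its extrapolation length is the derivative of the boundary phase shift at the Fermi point.

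Our hypotheses require a common Fermi level for all the chains. They do not cover the modified fidelities of [6], which involve inserted spin states or leg charges $|q_a|\ge\frac12$. We have not shown that the error $O(N^{-2/m})$ in Theorem 1 is sharp. Finally, Lemma 1 is specific to free fermions, so the interacting XXZ chain requires other methods.

## A The conformal partition function from a Wiener–Hopf problem

We fix a regular diagram, with all $u_i$ finite. In Sections A.1 and A.2, one of $U,V$ may also be multiplied by $e^{-i\delta}$, with $\delta$ small and complex. This shifts $B$ by a scalar and shifts the charges analytically, preserving their sum.

### A.1 Sections and the Szegő kernel

Let $\chi=\prod_i(u-u_i)^{q_i}$ and $\mathsf e=\chi\,(du/dw)^{1/2}$. At an end, $\mathsf e\sim e^{2\pi(q_i+1/2)w/L_i}$. At a vertex, $\mathsf e\sim w^{\min\beta_\nu}$.

By (2.1), continuing a section around $w=0$ multiplies it by $U^{-1}V$. So $\mathsf e$ has the monodromy of a section around every marked point. As the surface is a sphere, its branches can be normalised to satisfy (2.1).

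*Dual sections* are rows that satisfy $e^{-i\theta_j}\tilde f_j(t+i\ell_j)=(\tilde f(t)U^{-1})_j$ for $t<0$, and the same with $V$ for $t>0$. An example is $\tilde{\mathsf e}=\mathsf e^{-1}du/dw$. Both $\mathsf e$ and $\tilde{\mathsf e}$ decay exponentially at the ends, since $|\operatorname{Re}q_i|<\frac12$.

Multiply $\mathsf e$ by the rational functions that vanish at $u=\infty$ and whose only poles are at the vertices, of order at most $\mu$. This gives an $r$-dimensional space of sections. For each of them, $w^{1-B}f(w)$ is holomorphic at $0$. If it vanishes there, the rational function has no pole and is zero. The space therefore has a basis, and likewise for the dual, that forms $r\times r$ matrices
$$f(w)=w^{B-1}\big(1+O(w)\big),\qquad\tilde f(w)=\big(1+O(w)\big)w^{-B-1}.\tag{A.1}$$

Define $S_{jj'}(w,w')=\mathsf e_j(w)\tilde{\mathsf e}_{j'}(w')/(u-u')$. The kernel $(\partial_w+\partial_{w'})S$ has no pole on the diagonal. It lies in the span of $f$ in its first variable, and in that of $\tilde f$ in its second. Near the origin,
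$$S=w^B\Big[\frac1{w-w'}+\text{holomorphic}\Big]w'^{-B}.$$
Comparing the leading terms gives
$$(\partial_w+\partial_{w'})S=-f(w)\,B\,\tilde f(w').\tag{A.2}$$
On a given strip, $S_{jj}=\frac1{w-w'}+J+(w-w')T+\cdots$. The coefficients are evaluated at the midpoint, and
$$J=\partial_w\log\chi,\qquad T=\tfrac12J^2+\tfrac1{12}\{u,w\},$$
with $\{u,w\}$ the Schwarzian derivative.

### A.2 Factorisation

**Lemma 2.** *There are matrices $\Phi_+$ and $\Phi_-$, analytic and invertible for $\operatorname{Re}k\le0$ and $\operatorname{Re}k\ge0$ respectively, such that*
$$F:=(E-U)\Phi_+=(E-V)\Phi_-\ \text{ on }i\mathbb R,\qquad\Phi_\pm=k^{-B}\big(1+O(k^{-1})\big),\tag{A.3}$$
*where $-\frac{3\pi}2\le\arg k\le\frac\pi2$. They are analytic in $\delta$, and the estimate is locally uniform in all parameters.*

*Proof.* Assume first that no $\beta_\nu$ vanishes. Define the Hadamard finite parts
$$\hat f_\lessgtr=\int_{t\lessgtr0}e^{-kt}f(t)\,dt,\qquad\check f_\lessgtr=\int_{t\lessgtr0}e^{kt}\tilde f(t)\,dt.$$
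For $k\in i\mathbb R$, let $\hat f$ and $\check f$ be the integrals of $e^{-kw}f$ and $e^{kw}\tilde f$ along the midlines of the strips.

Move the midlines to the lower and upper edges. Since $|\operatorname{Re}\beta_\nu|<1$, an indentation of radius $\varepsilon$ contributes multiples of $\varepsilon^{\pm\beta_\nu}$ and $o(1)$, which have no finite part. The gluing conditions then give
$$\hat f=\hat f_<+\hat f_>=E^{-1}(U\hat f_<+V\hat f_>),\qquad\check f=\check f_<+\check f_>=(\check f_<U^{-1}+\check f_>V^{-1})E.$$

Set $\Phi_+=-\hat f_<\Gamma(B)^{-1}$ and $\Phi_-=\hat f_>\Gamma(B)^{-1}$. The first identity is the jump condition in (A.3). The estimate follows from (A.1) by Erdélyi's lemma for Laplace integrals, as $f$ and its derivatives decay exponentially.

The second identity gives
$$\check fE^{-1}F=\check f_<(1-e^{2\pi iB})\Phi_-=\check f_>(1-e^{-2\pi iB})\Phi_+.$$
The middle expression is analytic on the right, and the last one on the left. By (A.1), both tend to $2i\sin(\pi B)\Gamma(-B)$ at infinity. Liouville's theorem gives
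$$\check fE^{-1}F=-2\pi i\,\Gamma(1+B)^{-1},\tag{A.4}$$
so $\Phi_\pm$ are invertible.

As functions of $\delta$, the finite parts have simple poles where $\beta_\nu=0$. These come only from the leading terms of (A.1), and are cancelled by $\Gamma(B)^{-1}$ and $1-e^{\pm2\pi iB}$. All the statements thus extend to this case. ∎

### A.3 Variation of the lengths and twists

We now set $\delta=0$ and $M_0=(E-U)^{-1}(E-V)=\Phi_+\Phi_-^{-1}$. Exchanging $U$ and $V$ reflects the diagram and reverses all charges, so it preserves $Z$. Lemma 2 for this pair gives $M_0^{-1}=\Psi_+\Psi_-^{-1}$. A dot denotes a variation of $\ell$ and $\theta$ at fixed $U,V,B$.

**Lemma 3.** *We have*
$$\operatorname{Re}\frac1{2\pi i}\int_{i\mathbb R}\operatorname{tr}\Big[\dot M_0M_0^{-1}\big(\Phi_+'\Phi_+^{-1}-\Psi_-'\Psi_-^{-1}\big)\Big]dk=2\,\dot Z/Z.\tag{A.5}$$

*Proof.* **Reduction to the kernel $S$.** Let $D=(E-V)^{-1}-(E-U)^{-1}$ and $\Omega=DF=\hat f\,\Gamma(B)^{-1}$. Their counterparts for the reflected diagram are $F_\vee=(E-U)\Psi_-$ and $\Omega_\vee=-DF_\vee$.

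Since $\dot M_0M_0^{-1}=(E-U)^{-1}\dot ED(E-U)$, the integrand equals
$$\operatorname{tr}\big[\dot ED(F'F^{-1}-F_\vee'F_\vee^{-1})\big]=\operatorname{tr}\big[\dot E\,\Omega'F^{-1}\big]+\operatorname{tr}\big[\dot E\,\Omega_\vee'F_\vee^{-1}\big].$$
By (A.2) and (A.4),
$$\Omega(k)F(k')^{-1}E(k')=\frac1{2\pi i}\iint e^{-kw+k'w'}(\partial_w+\partial_{w'})S\,dw\,dw',$$
with the integrals taken along the midlines. We have $E^{-1}\dot E=i(\dot\theta+k\dot\ell)$, so Parseval's identity gives
$$\frac1{2\pi i}\int\operatorname{tr}\big[\dot E\,\Omega'F^{-1}\big]dk=-\frac1{2\pi}\sum_j\int_jw\,\partial_w\big[\dot\theta_jJ+\dot\ell_j(T-\tfrac12\partial_wJ)\big]dw,$$
where $\int_j$ runs along the midline of strip $j$.

The functions $J$ and $T$ converge exponentially to real constants at the ends. The term in $\partial_wJ$ is proportional to $J(+\infty)-J(-\infty)$, and cancels against the reflected diagram. We integrate the other terms by parts. It then suffices to prove
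$$\frac1{2\pi}\sum_j\operatorname{Re}\int_j^{\rm reg}\big(\dot\theta_jJ+\dot\ell_jT\big)dw=\dot Z/Z.\tag{A.6}$$
Here "reg" means that we integrate over $|\operatorname{Re}w|<\Lambda$, drop the term linear in $\Lambda$, and let $\Lambda\to\infty$.

**Twists.** At an end,
$$2\pi\dot q_i=-\operatorname{sgn}(L_i)\sum_{j\in i}\dot\theta_j.\tag{A.7}$$
Moreover, $\operatorname{Re}\int_j^{\rm reg}J\,dw$ is the limit of $\log|\chi|-q_i\log|y_i|$ at the right end of the strip, minus that at its left end. By (2.3), each limit equals $\partial_{q_i}\log Z$. This proves (A.6) for $\dot\ell=0$.

**Lengths.** Stretching the strips is a quasiconformal deformation, so the uniformisation depends smoothly on $\ell$ [18]. Let $\dot w$ be the variation of $w$ at fixed $u$, and set $v_i=\dot y_i/y_i'$. Then
$$v_i=-\dot u_i+a_i(u-u_i)+\cdots,\qquad\operatorname{Re}a_i=\dot R_i/R_i.$$
From $dw/du\propto\prod(u-u_i)^{d_i}$, we obtain
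$$\mathcal T:=T\Big(\frac{dw}{du}\Big)^2=\sum_i\frac{h_i}{(u-u_i)^2}+\sum_{i<j}\frac{q_iq_j+d_id_j/12}{(u-u_i)(u-u_j)}.$$
Hence $\operatorname{Re}\sum_i\operatorname{Res}_{u_i}(v_i\mathcal T)=-\dot Z/Z$.

Now integrate $\dot w\,T\,dw$ around each strip, truncated at $\pm\Lambda$ and indented at the vertices. The sum of these integrals vanishes, and it consists of three parts.

- Across the upper edge of strip $j$, $\dot w$ jumps by $i\dot\ell_j$. The edges, together with this constant on the upper indentations, give $-i\sum_j\dot\ell_j\int T\,dw$. Moving these paths to the midlines changes the imaginary part by $o(1)$.
- The remainder of the indentations gives $-2\pi i\operatorname{Res}(v_i\mathcal T)$ at each vertex.
- At an end, $\dot w=v_i\,dw/du+(\dot L_i/L_i)w$, up to an imaginary constant on each strip. The first term gives $-2\pi i\operatorname{Res}(v_i\mathcal T)$. The others have the imaginary part $\Lambda T(u_i)\sum_{j\in i}\dot\ell_j+o(1)$, which is the subtraction defining $\int^{\rm reg}$.

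The imaginary part of the sum is therefore $-\sum_j\dot\ell_j\operatorname{Re}\int_j^{\rm reg}T\,dw+2\pi\dot Z/Z=0$. This completes the proof of (A.6). ∎

## B Asymptotics

### B.1 Toolbox

**Widom's formula.** Suppose that a smooth family of analytic symbols factorises as $M=\mathbf\Phi_+\mathbf\Phi_-^{-1}$ and $M^{-1}=\mathbf\Psi_+\mathbf\Psi_-^{-1}$, with factors analytic and invertible inside ($+$) and outside ($-$) $\gamma$. Then $W[M]\neq0$ and
$$\frac{\dot W}W=\frac1{2\pi i}\oint\operatorname{tr}\Big[\dot MM^{-1}\big(\mathbf\Phi_+'\mathbf\Phi_+^{-1}-\mathbf\Psi_-'\mathbf\Psi_-^{-1}\big)\Big]d\lambda.\tag{B.1}$$
See [11], and [12, Theorem 2.3 and Remark 2.4] for general curves.

**Interpolating symbols.** Given $\ell$ and $\theta$, use the first line of (2.11) for $|k|<2\epsilon$ and the second line elsewhere. The mismatches near $k=\pm2i\epsilon$ are analytic and $O(e^{-cN})$. Subtracting their Cauchy transforms along short fixed segments that cross $\gamma$ gives an admissible symbol $M[\ell,\theta]$, smooth in its parameters. Any admissible symbol with these parameters is joined to $M[\ell,\theta]$ by a straight segment on which $\dot M=O(e^{-cN})$.

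Two choices of $\theta$ can be joined through regular diagrams. Indeed, (A.7) is the boundary map of the connected graph whose nodes are the ends and whose edges are the strips. Every integer vector with zero sum is the boundary of an integer chain. After shifting the $\theta_j$ by multiples of $2\pi$, a segment of bounded length thus interpolates the charges linearly.

### B.2 Proof of Proposition 1

**Parametrix.** Let $P=\exp\frac1{2\pi i}\oint\frac{\varphi\,d\lambda'}{\lambda'-\lambda}$, so that $P_+=e^\varphi P_-$. Near a Fermi point, define $Q=k^{B(k)}P$ inside $\gamma$ and $Q=k^{B(k)}KP$ outside, with $\arg k$ as in Lemma 2. This function has no jump, and $Q^{\pm1}$ is bounded. So $Q$ is analytic and invertible. It commutes with $B$.

Apply Lemma 2 with the lengths $\ell/N$ and $\delta=\delta(k)$, and put $\kappa=Nk$. Let $\mathcal P=P$ outside the discs $|k|<2\epsilon$. In these discs, let
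$$\mathcal P_+=\Phi_+(\kappa)N^{B(k)}Q,\qquad\mathcal P_-=K^{-1}\Phi_-(\kappa)N^{B(k)}Q.$$
The eigenvalues of $B$ differ by at most $1-1/\mu$. On the circles $|k|=2\epsilon$, (A.3) therefore gives
$$P^{-1}\mathcal P=Q^{-1}N^{-B}\big(1+O(N^{-1})\big)N^BQ=1+O(N^{-1/\mu}).$$
On $\gamma$, we have $\mathcal P_+^{-1}M\mathcal P_-=1+O(e^{-cN})$.

The small-norm theorem [13] now gives a factorisation $\mathbf\Phi=\mathcal{PR}$ with $\mathcal R=1+O(N^{-1/\mu})$. The jumps are analytic, so the circles can be moved by a fixed amount, and $\gamma$ by $c/N$. The jump on $\gamma$ remains exponentially small. Differentiating the Cauchy representation of $\mathcal R$ then shows that $\mathcal R'=O(N^{-1/\mu})$ for $|k|\le\epsilon$, and that $\mathcal R'$ is polynomially bounded along $\gamma$.

The same construction applies to $M^{-1}$, with $P^{-1}$ outside the discs. In the discs, it gives $\mathbf\Psi_-=\Psi_-(\kappa)N^{-B(k)}KQ^{-1}\tilde{\mathcal R}$.

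**The differential identity.** Consider a path with $\dot\ell=O(N)$ and $\dot\theta=O(1)$. Outside the discs $|k|\le\epsilon$, $\dot M$ is exponentially small and contributes negligibly to (B.1). The same holds for all the $O(e^{-cN})$ corrections. In these discs, $\dot MM^{-1}=O(e^{-c|\kappa|})$ and
$$\begin{aligned}\partial_k\mathbf\Phi_+\mathbf\Phi_+^{-1}={}&N\,\partial_\kappa\Phi_+\Phi_+^{-1}+\frac{\delta'}{2\pi}\log N\\&+\delta'\,\partial_\delta\Phi_+\Phi_+^{-1}+\Phi_+\big[Q'Q^{-1}+N^BQ\mathcal R'\mathcal R^{-1}Q^{-1}N^{-B}\big]\Phi_+^{-1}.\end{aligned}$$
The second line is $O(1+N^{1-2/\mu})$ times a fixed power of $1+|\kappa|$. Since $dk=d\kappa/N$, it contributes $O(N^{-1}+N^{-2/\mu})$.

The expression for $\mathbf\Psi_-$ is the same, with $-\log N$ in place of $\log N$. In the remaining terms, replacing $\delta(k)$ by $0$ and $\delta'(k)$ by $\Xi$ costs $O(N^{-1})$. By Lemma 3, each Fermi point contributes
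$$2\frac{\dot Z}Z+\frac{\Xi\log N}\pi\cdot\frac1{2\pi i}\int_{i\mathbb R}\operatorname{tr}\dot M_0M_0^{-1}\,dk$$
to $\operatorname{Re}\dot W/W$, up to these errors.

On each half-axis, $\det M_0(is)$ is a fixed constant times $\prod_{\rm ends}(1+e^{-|L_is|\pm2\pi iq_i})^{-\operatorname{sgn}L_i}$. The signs are opposite on the two half-axes. Since
$$\int_0^\infty\log\big|1+e^{-|L_i|s+2\pi iq_i}\big|^2ds=-\frac{4\pi^2h_i}{|L_i|},$$
the second term above is the variation of $2\,\Xi\log N\sum h_i/L_i$.

**Integration.** Let $\Delta[M]$ be $\log|W[M]|$ minus the sum in (2.12). We have shown that $\Delta$ varies by $O(N^{-1}+N^{-2/\mu})$ among admissible symbols of size $N$. Replacing $\log N$ by $\log2N$ changes it by $O(N^{-1})$.

We apply this successively to the symbols $M[2^j\ell,\theta]$, with $j\ge0$. The errors form a geometric series, so $\Delta$ converges at the stated rate. The limit $c_*$ does not depend on $\ell$ or $\theta$, because any two such sequences can be compared at arbitrarily large sizes. All estimates are uniform over compact families of fixed data. ∎

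### B.3 Proof of Proposition 2

For a scalar symbol, integrating (B.1) along $M^s$, with $0\le s\le1$, gives
$$\log W=-\frac1{2\pi i}\oint\log\mathbf\Phi_+\;d\log M.$$
We split $d\log M$ into $\varphi'd\lambda$ and a remainder. The first part converges to the integral in (2.13) by dominated convergence. Indeed, $\log\mathbf\Phi_+\to\log P$, and $\log\mathbf\Phi_+=O(1+|\log|k||)$ near the Fermi points.

The remainder is concentrated at the Fermi points and decays exponentially in $\sigma=k\ell/2\pi$. Let $q_1$ and $q_0$ be the charges at $t=-\infty$ and $t=+\infty$, so that $\beta=-q_0-q_1$. Then
$$M_0=e^{i\pi\beta}\frac{\cos\pi(\sigma+q_0)}{\cos\pi(\sigma-q_1)},\qquad\Phi_+\propto\Theta(\sigma):=\frac{\Gamma(\frac12+q_1-\sigma)}{\Gamma(\frac12-q_0-\sigma)},$$
by the reflection formula and the uniqueness of the factorisation. Since $\Theta\sim(-\sigma)^{-\beta}$, the parametrix gives
$$\log\mathbf\Phi_+=\log\Theta+\beta\log\frac\ell{2\pi}+\xi+o(1).$$
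The total variation of $\log M_0$ along the axis is $2\pi i\beta$. The Fermi point therefore contributes
$$-\beta^2\log\frac\ell{2\pi}-\beta\xi-\frac1{2\pi i}\int_{i\mathbb R}\log\Theta\;d\log M_0+o(1).$$

To evaluate the last integral, shift the contour to $\operatorname{Re}\sigma=-n$, with $n$ a large integer. The residues add up to
$$\sum_{j=1}^n\log\frac{\Gamma(j+\beta)\Gamma(j-\beta)}{\Gamma(j)^2}=\beta^2\log n-g(\beta)+o(1),$$
and the shifted line gives $-\beta^2\log n+o(1)$. Hence $\frac1{2\pi i}\int\log\Theta\,d\log M_0=-g(\beta)$, which proves (2.13). ∎
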